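\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\Ast}{\ast}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\Ge}{\Gamma_{\{e,\overline{e}\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Presenting unit groups by descent on Ryshkov's polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

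\begin{abstract}
Braun, Coulangeon, Nebe and Sch\"onnenbeck obtained a presentation of the unit group of an order in a simple $\QQ$-algebra from its action on perfect forms. We give a short proof of their theorem which needs neither the well-rounded retraction nor Bass--Serre theory. It consists of an induction on the height of a perfect form, followed by a normal form computation. The only results quoted are Minkowski's convex body theorem and basic facts on convex polytopes.
\end{abstract}

\section{Introduction}

Let $\Gamma=\Lambda^\times$ be the unit group of an order $\Lambda$ in a finite-dimensional simple $\QQ$-algebra. This group acts on a complex $\W$ of well-rounded quadratic forms, whose vertices are the perfect forms. The main theorem of Braun, Coulangeon, Nebe and Sch\"onnenbeck \cite[Theorem 4.1]{BCNS} derives a presentation of $\Gamma$ from the cells of dimension at most $2$, and this is what justifies their algorithm for computing in $\Gamma$.

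The proof in \cite{BCNS} combines two substantial results. The first is Ash's theorem \cite{Ash}, which extends work of Soul\'e and shows that $\W$ is contractible by means of a deformation retraction of the space of positive forms. Later work on these complexes, such as \cite{Sch17}, relies on the same retraction. The second is Brown's theorem \cite{Brown} on groups acting on simply connected complexes, which is deduced from Bass--Serre theory. More elementary proofs of Brown's theorem were given by Armstrong \cite{Arm} and, following Koszul, by Ivanov \cite{Iva}. They take simple connectivity as a hypothesis, and so leave the first half of the work in place.

In this paper we prove the theorem directly, for every order and for every choice of the auxiliary data. We view $\W$ as the set of bounded faces of Ryshkov's polyhedron, and use a linear function to order the perfect forms by height. Let $G$ be the group defined by the proposed presentation. Each edge of $\W$ carries an element of $G$, and by induction on the height we show that these elements are the differences of a $G$-valued function on the vertices. The values of this function give a normal form in $G$, from which the isomorphism $G\cong\Gamma$ can be read off. No retraction, Vorono\"{\i} tessellation, covering space or graph of groups is involved. The contractibility of $\W$ is neither used nor reproved.

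The ingredients have a history. The polyhedron is due to Ryshkov \cite{Rys}, and its local finiteness is obtained from Minkowski's theorem, as in Sch\"urmann's account \cite{Sch09}. That the well-rounded classes are its bounded faces is noted in \cite[Remark 3.6]{BCNS}; see also \cite[Section 3]{Sch17}. The induction is of the kind found in Newman's lemma \cite{New} and in the Morse theory of Bestvina and Brady \cite{BB}. Its closest antecedent known to us is the coherence theorem for polytopes of Curien and Laplante-Anfossi \cite{CLA}. The labelling of edges by words is Brown's, and our normal form takes the place of Koszul's covering graph. Our contribution is to run this induction on Ryshkov's polyhedron with values in $G$ itself, which replaces both of the theorems above.

Section \ref{prelim} fixes the notation and states the facts we quote. Section \ref{complex} describes $\W$ and carries out the induction, and Section \ref{pres} proves the main theorem. The last two sections are complements. Section \ref{word} shows, by the same means, that the presentation is finite and that every unit can be effectively written in the generators. Section \ref{example} contains an example.

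\section{Preliminaries}\label{prelim}

\subsection{Lattices and forms}

The setting is that of \cite{BCNS}. Write the algebra as $A=K^{n\times n}$ with $K$ a skew field, and let $V=K^n$, a left $A$-module and a right $K$-module. Fix a full $\ZZ$-lattice $L\subset V$ with $\Lambda L\subset L$. A subscript $\RR$ denotes extension of scalars from $\QQ$ to $\RR$.

An identification of $K_\RR$ with a product of real, complex and quaternionic matrix algebras defines a conjugate transposition $\dagger$ on matrices over $K_\RR$. Let $\tr\colon A_\RR\to\RR$ be the reduced trace. Then $(x,y)=\tr(xy^\dagger)$ is a Euclidean inner product on $V_\RR$, for which $a^\dagger$ is the adjoint of $a\in A_\RR$. The space of \emph{forms}
\[
\Sigma=\{F\in A_\RR \mid F^\dagger=F\}
\]
is Euclidean for $\langle F,H\rangle=\tr(FH)$, and we put $F[x]=(Fx,x)=\langle F,xx^\dagger\rangle$. Let $\cP\subset\Sigma$ be the open cone of positive definite forms. Eigenvalues and determinants refer to the action on $V_\RR$. If $Q,F\in\cP$, then diagonalising each matrix component of $F$ gives
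\begin{equation}\label{eig}
\langle Q,F\rangle\ \ge\ \lambda_{\min}(Q)\tr(F),\qquad \tr(F)\ \ge\ \lambda_{\max}(F).
\end{equation}
The group $\Gamma$ acts on $\Sigma$ on the left, $g$ sending $F$ to $(g^{-1})^\dagger Fg^{-1}$.

We use Minkowski's theorem in the following form: a convex subset of $V_\RR$, symmetric about $0$ and containing no nonzero point of $L$, has volume at most $2^{\dim V_\RR}$ times the covolume of $L$.

\subsection{Polytopes}

Let $p$ be a vertex of a convex polytope $P$. We quote two standard facts \cite[Lemma 3.6 and Proposition 2.4]{Zie}.
\begin{itemize}
\item[(P1)] $P$ is contained in $p+\sum_q\RR_{\ge0}(q-p)$, where $q$ runs over the neighbours of $p$.
\item[(P2)] If a hyperplane $\mathcal H$ strictly separates $p$ from the other vertices, then for $k\ge1$ the map $\sigma\mapsto\sigma\cap\mathcal H$ is a bijection from the $k$-faces of $P$ containing $p$ to the $(k-1)$-faces of the \emph{vertex figure} $P\cap\mathcal H$. It respects inclusions in both directions.
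\end{itemize}
The next lemma is familiar from the proof of Balinski's theorem \cite{Bal}.

\begin{lemma}\label{half}
Let $h$ be a linear function and $\theta\in\RR$. Any two vertices of $P$ in the half-space $\{h<\theta\}$ are joined by an edge path inside this half-space.
\end{lemma}

\begin{proof}
By (P1), a vertex which does not minimise $h$ on $P$ has a neighbour where $h$ is smaller. So every vertex is joined by a descending path to the face on which $h$ is minimal. The graph of that face is connected, by the same argument applied to a linear function which is minimal on the face at a single vertex.
\end{proof}

\section{A polyhedral complex}\label{complex}

\subsection{Ryshkov's polyhedron}

Put
\[
\cR=\{F\in\Sigma\mid F[x]\ge1\text{ for all }x\in L\setminus\{0\}\}.
\]
This closed convex set is $\Gamma$-invariant and contains all large multiples of the identity. For $F\in\cR$ let
\[
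S(F)=\{x\in L\mid F[x]=1\},\qquad \sigma_F=\{H\in\cR\mid S(F)\subset S(H)\}.
\]
Call $F$ \emph{well-rounded} if $S(F)$ spans $V$ over $K$. Its \emph{minimal class} is then the set of $H\in\cR$ with $S(H)=S(F)$. These classes are the open cells of the complex $\W$ of \cite{BCNS}, each ray of forms being represented by its element of minimum $1$.

A \emph{height} is a function $h=\langle Q,\cdot\,\rangle$ with $Q\in\cP$. Given a height and a real number $\theta$, we write $\cR_\theta=\cR\cap\{h\le\theta\}$.

\begin{lemma}\label{trunc}
One has $\cR\subset\cP$. If $\cR_\theta$ is not empty, it is a polytope, defined by $h\le\theta$ and finitely many of the inequalities $F[x]\ge1$.
\end{lemma}

\begin{proof}
A form $F\in\cR$ is nonnegative on $V=\QQ L$, hence on $V_\RR$. Minkowski's theorem bounds the volume of $\{x\in V_\RR\mid F[x]<1\}$ independently of $F$. Thus $F\in\cP$, and $\det F$ is bounded below on $\cR$ by a positive constant. On $\cR_\theta$ the eigenvalues are bounded above, by \eqref{eig}. Therefore $\cR_\theta$ is compact, and it lies in the open set $U=\{F\mid\lambda_{\min}(F)>\epsilon\}$ for some $\epsilon>0$.

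Let $X$ be the finite set of nonzero $x\in L$ with $\epsilon\,(x,x)\le1$, and let $P$ be the polyhedron defined by $h\le\theta$ and $F[x]\ge1$ for $x\in X$. The omitted inequalities hold strictly on $U$, so $\cR_\theta=P\cap U$. Hence $\cR_\theta$ is both open and closed in the convex set $P$, and so equals $P$.
\end{proof}

\begin{lemma}\label{cells}
A form $F\in\cR$ is well-rounded if and only if $\sigma_F$ is bounded. In that case $\sigma_F$ is a polytope whose relative interior is the minimal class of $F$. The closed cells of $\W$ contained in $\{h<\theta\}$ are exactly the faces of $\cR_\theta$ contained in $\{h<\theta\}$.
\end{lemma}

\begin{proof}
If $S(F)$ does not span $V$, some nonzero $a\in A$ annihilates it, and $\sigma_F$ contains the ray $F+\RR_{\ge0}\,a^\dagger a$. Conversely, if the closed convex set $\sigma_F$ is unbounded, it contains a ray $F+\RR_{\ge0}H$ with $H\ne0$. Then $H$ is positive semidefinite, and for $x\in S(F)$ we have $H[x]=0$, whence $Hx=0$. Since $H$ commutes with the right action of $K$, the set $S(F)$ cannot span $V$.

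Suppose $h(F)<\theta$. The inequalities of $\cR_\theta$ which are equalities at $F$ are those indexed by $S(F)$. So the face of $\cR_\theta$ having $F$ in its relative interior is $\sigma_F\cap\cR_\theta$, and this relative interior is $\{H\in\cR\mid S(H)=S(F),\ h(H)<\theta\}$. As $\sigma_F$ is convex, this face lies in $\{h<\theta\}$ exactly when $\sigma_F$ does, and it is then equal to $\sigma_F$. The remaining assertions follow.
\end{proof}

From now on cells are closed. They are polytopes, and $\Gamma$ permutes them. The cell $\sigma_F$ is a point precisely when the equations $H[x]=1$, $x\in S(F)$, determine $H$, that is, when $F$ is \emph{perfect}. Let $\cV$ be the set of these vertices. We denote them by lower case letters, and write $gp$ for the image of $p\in\cV$ under $g\in\Gamma$. An \emph{edge} is an ordered pair $(p,q)$ of vertices bounding a $1$-cell.

By Lemmas \ref{trunc} and \ref{cells}, the set $\cV$ is not empty and has finitely many elements below any given height. By Lemma \ref{half}, applied to $\cR_\theta$ with $\theta$ large, the graph of $\W$ is connected.

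\subsection{Induction on the height}

We now apply Lemma \ref{half} a second time, to a vertex figure.

\begin{proposition}\label{potential}
Let $G$ be a group. Suppose that each edge $(p,q)$ of $\W$ is labelled by an element $c(p,q)\in G$, that $c(q,p)=c(p,q)^{-1}$, and that the product of the labels around each $2$-cell is $1$. Then there is a map $f\colon\cV\to G$ such that
\begin{equation}\label{df}
f(q)=f(p)\,c(p,q)\qquad\text{for every edge }(p,q).
\end{equation}
\end{proposition}

\begin{proof}
As $\cV$ is countable, we can choose $Q\in\cP$ outside all the hyperplanes $(p-q)^\perp$, where $p\ne q$ are vertices. The corresponding height $h$ is injective on $\cV$, and we define $f$ on the vertices in order of increasing height.

Suppose that $f$ is defined, and satisfies \eqref{df}, on the vertices lower than $p$. If $p$ has no lower neighbour, put $f(p)=1$. Otherwise each lower neighbour $q$ prescribes the value $f(q)\,c(q,p)$ for $f(p)$, and we have to show that these values agree.

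Take $\theta>h(p)$, and let $P'$ be a vertex figure of $\cR_\theta$ at $p$. By (P2) and Lemma \ref{cells}, the lower neighbours of $p$ correspond to the vertices of $P'$ in $\{h<h(p)\}$. By Lemma \ref{half}, it suffices to compare two lower neighbours $q,q'$ which correspond to adjacent vertices of $P'$. The segments $[p,q]$ and $[p,q']$ are then sides of a $2$-face $\tau$ of $\cR_\theta$. This polygon is contained in the angle
\[
p+\RR_{\ge0}(q-p)+\RR_{\ge0}(q'-p),
\]
so all its points other than $p$ are lower than $p$. In particular $\tau$ is a cell of $\W$, and its remaining sides form a path from $q$ to $q'$ on which \eqref{df} is already known. The product around $\tau$ is therefore
\[
1=c(p,q)\cdot f(q)^{-1}f(q')\cdot c(q',p),
\]
which says that $f(q)\,c(q,p)=f(q')\,c(q',p)$.
\end{proof}

\section{The presentation}\label{pres}

For an edge $e=(o(e),t(e))$, let $\overline e$ be the reversed edge. Write $\Gamma_p$ for the stabiliser of a vertex $p$, put $\Gamma_e=\Gamma_{o(e)}\cap\Gamma_{t(e)}$, and let $\Ge$ be the stabiliser of the underlying $1$-cell. The edge $e$ is \emph{inverted} if $\Ge\ne\Gamma_e$. The presentation depends on the following choices, which are those of \cite{Brown,BCNS}.

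\begin{enumerate}
\item A subtree $T$ of the graph of $\W$, whose vertex set $V_T$ is a system of representatives for $\Gamma\backslash\cV$. Since the graph is connected, any maximal subtree with pairwise inequivalent vertices will do. The $1$-cells of $T$ are pairwise inequivalent and not inverted.

\item A set $E$ of edges with origin in $V_T$, one for each orbit of $1$-cells, which includes each $1$-cell of $T$ with one of its orientations. We write $E=E^+\sqcup E^-$, where $E^-$ consists of the inverted edges.

\item For $e\in E$, an element $g_e\in\Gamma$ such that $w(e):=g_e^{-1}t(e)$ lies in $V_T$. We require $g_e=1$ if $e$ belongs to $T$, and $g_ee=\overline e$ if $e\in E^-$. In the latter case $w(e)=o(e)$.

\item A set $\cF$ of representatives for the orbits of $2$-cells. For each $\tau\in\cF$ we choose a boundary circuit $p_0,p_1,\dots,p_m=p_0$ with $p_0\in V_T$, and a \emph{cycle} $g_1,\dots,g_m\in\Gamma$ such that $p_i=g_1\cdots g_iw_i$ with $w_i\in V_T$. Thus $w_0=w_m=p_0$ and $g_1\cdots g_m\in\Gamma_{p_0}$.
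\end{enumerate}

Let $F(E^+)$ be the free group on letters $x_e$, $e\in E^+$, and form the free product
\[
\Phi=\Bigl(\Ast_{v\in V_T}\Gamma_v\Bigr)\ast\Bigl(\Ast_{e\in E^-}\Ge\Bigr)\ast F(E^+).
\]
We write $[g]_v$ and $[g]_e$ for the copy of $g$ in the factors $\Gamma_v$ and $\Ge$ respectively. For $e\in E^-$ we put $x_e=[g_e]_e$.

To read a cycle as a word in $\Phi$, define for $v,w\in V_T$ the set of \emph{side transformations}
\[
\Delta(v,w)=\{s\in\Gamma\mid (v,sw)\text{ is an edge}\}.
\]
Let $s\in\Delta(v,w)$. For a unique $e\in E$, the edge $(v,sw)$ is the image, under some $a\in\Gamma$, of $e=(o(e),g_ew(e))$ or of $g_e^{-1}\overline e=(w(e),g_e^{-1}o(e))$. Both cases occur only if $e\in E^-$. Since the vertices of $T$ are inequivalent, comparing endpoints gives a \emph{decomposition}
\begin{equation}\label{dec}
s=a\,g_e^{\varepsilon}\,b,\qquad a\in\Gamma_v,\quad b\in\Gamma_w,\qquad
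(v,w)=\begin{cases}(o(e),w(e))&\text{if }\varepsilon=1,\\ (w(e),o(e))&\text{if }\varepsilon=-1.\end{cases}
\end{equation}
Conversely, every such decomposition of $s$ arises in this way. Its \emph{word} is $[a]_v\,x_e^\varepsilon\,[b]_w\in\Phi$. In a cycle one has $g_i\in\Delta(w_{i-1},w_i)$, and we let $\widetilde g_i$ be the word of any one decomposition of $g_i$.

\begin{theorem}[{\cite[Theorem 4.1]{BCNS}}]\label{main}
Let $G$ be the quotient of $\Phi$ by the relations
\begin{itemize}
\item[\textup{(R1)}] $x_e=1$, for $e\in E$ belonging to $T$;
\item[\textup{(R2)}] $x_e^{-1}[g]_{o(e)}x_e=[g_e^{-1}gg_e]_{w(e)}$, for $e\in E^+$ and $g\in\Gamma_e$;
\item[\textup{(R3)}] $[g]_e=[g]_{o(e)}$, for $e\in E^-$ and $g\in\Gamma_e$;
\item[\textup{(R4)}] $\widetilde g_1\cdots\widetilde g_m=[g_1\cdots g_m]_{p_0}$, for the cycle of each $\tau\in\cF$.
\end{itemize}
Then the homomorphism $\pi\colon G\to\Gamma$ given by $[g]_v\mapsto g$, $[g]_e\mapsto g$ and $x_e\mapsto g_e$ is an isomorphism.
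\end{theorem}

The relations hold in $\Gamma$, so $\pi$ is well defined. From here on all words are read in $G$.

\begin{lemma}\label{label}
All decompositions of $s\in\Delta(v,w)$ give the same element $[s]_{vw}$ of $G$. Moreover, for $a\in\Gamma_v$ and $b\in\Gamma_w$,
\begin{equation}\label{rules}
[asb]_{vw}=[a]_v[s]_{vw}[b]_w,\qquad [s^{-1}]_{wv}=[s]_{vw}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
If $e\in E^-$, then $g_e$ normalises $\Gamma_e$ and $g_e^2\in\Gamma_e$. So (R3) shows that (R2) holds for this $e$ too, and that $x_e^{-1}=x_e[g_e^{-2}]_{o(e)}$. We can therefore replace a decomposition $ag_e^{-1}b$ by $ag_e(g_e^{-2}b)$ without changing the value of its word.

It remains, for any $e\in E$, to compare two decompositions with the same exponent. After passing to inverses if necessary, they are $ag_eb=a'g_eb'$. The element $g=a^{-1}a'=g_e(bb'^{-1})g_e^{-1}$ fixes both ends of $e$, so (R2) gives
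\[
[a']_v\,x_e\,[b']_w=[a]_v[g]_v\,x_e\,[b']_w=[a]_v\,x_e\,[bb'^{-1}]_w[b']_w=[a]_v\,x_e\,[b]_w .
\]
The formulas \eqref{rules} follow by multiplying or inverting a decomposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $v_0\in V_T$. Write each vertex as $p=a_pv_p$ with $v_p\in V_T$ and $a_p\in\Gamma$, taking $a_{v_0}=1$. If $(p,q)$ is an edge, then $a_p^{-1}a_q\in\Delta(v_p,v_q)$, and we put
\[
c(p,q)=[a_p^{-1}a_q]_{v_pv_q}.
\]
By \eqref{rules}, $c(q,p)=c(p,q)^{-1}$.

Any $2$-cell has the form $\gamma\tau$ with $\gamma\in\Gamma$ and $\tau\in\cF$. In the notation of item 4 we have $a_{\gamma p_i}=\gamma g_1\cdots g_ib_i$ for some $b_i\in\Gamma_{w_i}$. Hence $c(\gamma p_{i-1},\gamma p_i)=[b_{i-1}]_{w_{i-1}}^{-1}\,\widetilde g_i\,[b_i]_{w_i}$. By (R4), the product of these labels is
\[
[b_0^{-1}g_1\cdots g_mb_m]_{p_0}=[a_{\gamma p_0}^{-1}a_{\gamma p_m}]_{p_0}=1 .
\]
Proposition \ref{potential} now provides a map $f\colon\cV\to G$ satisfying \eqref{df}. Multiplying it on the left by a constant, we arrange that $f(v_0)=1$. Since $\pi(c(p,q))=a_p^{-1}a_q$ and the graph is connected, $\pi(f(p))=a_p$ for all $p$.

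For $v\in V_T$ consider the set of normal forms
\[
M_v=\{\,f(p)[b]_v\mid p\in\Gamma v,\ b\in\Gamma_v\,\}\subset G .
\]
Each element of $\Gamma$ is uniquely of the form $a_pb$ with $p\in\Gamma v$ and $b\in\Gamma_v$. Thus $\pi$ maps $M_v$ bijectively onto $\Gamma$, and it remains to show that $M_v=G$.

Let $s\in\Delta(v,w)$ and $f(p)[b]_v\in M_v$. The vertex $q=a_pbsw$ is a neighbour of $p=a_pbv$, and $a_pbs=a_qb'$ for some $b'\in\Gamma_w$. By \eqref{rules} and \eqref{df},
\[
f(p)[b]_v\,[s]_{vw}=f(p)\,[a_p^{-1}a_qb']_{vw}=f(p)\,c(p,q)\,[b']_w=f(q)[b']_w .
\]
So $M_v[s]_{vw}\subset M_w$, and the same inclusion for $s^{-1}$ gives equality. In particular
\[
M_{o(e)}\,x_e=M_{w(e)}\qquad\text{for all }e\in E .
\]
By (R1) and the connectedness of $T$, all the $M_v$ are one and the same set $M$. This nonempty set is stable under right multiplication by every $[b]_v$ and every $x_e^{\pm1}$. These elements generate $G$, because of (R3) and $\Ge=\Gamma_e\cup g_e\Gamma_e$. Hence $M=G$.
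\end{proof}

\begin{rem}\label{compare}
Relation (R3) is part of Brown's presentation, but it does not appear in the first of the two formulations of \cite[Theorem 4.1]{BCNS}. It has to be understood there, as Section \ref{example} shows. The second formulation is obtained by eliminating the factors $\Ge$. Indeed, $\Ge$ is presented over its subgroup $\Gamma_e$ of index $2$ by one generator, its conjugation action and its square. So $\Gamma$ is generated by the groups $\Gamma_v$ ($v\in V_T$) and the letters $x_e$ ($e\in E$), subject to (R1), to (R2) for all $e\in E$, to $x_e^2=[g_e^2]_{o(e)}$ for $e\in E^-$, and to (R4).
\end{rem}

\section{Finiteness and the word problem}\label{word}

No finiteness modulo $\Gamma$ was needed above. It is needed for computing, and it too follows from Lemma \ref{trunc}. The argument follows Vorono\"{\i}'s classical strategy of bounding the index of a sublattice spanned by minimal vectors.

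\begin{proposition}\label{finite}
The cells of $\W$ have finite stabilisers and fall into finitely many $\Gamma$-orbits. Hence the presentation of Theorem \ref{main} is finite.
\end{proposition}

\begin{proof}
The stabiliser of $\sigma_F$ permutes the finite set $S(F)$, and does so faithfully since $S(F)$ spans $V$. A cell containing a vertex $p$ is determined by a subset of $S(p)$, so it suffices to count orbits of vertices.

Let $\OO=\{\omega\in K\mid L\omega\subset L\}$, an order in $K$. Given a vertex $F$, choose $g\in\GL_n(K)$ with columns in $S(F)$, and put $L'=g^{-1}L$ and $F'=g^\dagger Fg$. Then $L'\supset\OO^n$, the form $F'$ is a vertex of the Ryshkov polyhedron of $L'$, and $\tr(F')=\langle F,gg^\dagger\rangle=n$. By \eqref{eig},
\[
1\le F'[x]\le n\,(x,x)\qquad\text{for all }x\in L'\setminus\{0\}.
\]
Minkowski's theorem therefore bounds the covolume of $L'$ from below, and so bounds the index $[L':\OO^n]$ from above. This leaves finitely many lattices $L'$. For each of them Lemma \ref{trunc}, which holds for any full lattice, leaves finitely many vertices $F'$ of trace $n$.

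If $(F_1,g_1)$ and $(F_2,g_2)$ lead to the same pair $(L',F')$, then $g_2g_1^{-1}$ preserves $L$ and sends $F_1$ to $F_2$. So there are finitely many orbits under $\mathfrak M^\times$, where $\mathfrak M=\{a\in A\mid aL\subset L\}$. Finally, $k\mathfrak M\subset\Lambda$ for some integer $k\ge1$. The kernel of $\mathfrak M^\times\to(\mathfrak M/k\mathfrak M)^\times$ is then contained in $\Gamma$, so $\Gamma$ has finite index in $\mathfrak M^\times$.
\end{proof}

We also recover \cite[Theorem 5.2]{BCNS}. In place of the line segments used there, we use the classical descent on perfect forms, which appears in the proof of \cite[Corollary 2.5]{BCNS} and needs no general position argument. As in the implementation described in \cite{BCNS}, we take $\dagger$ to be defined over the real algebraic numbers, so that heights can be compared exactly.

\begin{theorem}
Given the data of Section \ref{pres}, one can compute for any $\gamma\in\Gamma$ a word in the generators which represents $\gamma$.
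\end{theorem}

\begin{proof}
Fix $v_0\in V_T$ and let $Q=\sum_{x\in S(v_0)}xx^\dagger$. If the columns of $g\in\GL_n(K)$ are taken from $S(v_0)$, then $Q-gg^\dagger$ is positive semidefinite, so $Q\in\cP$. The height $h(F)=\sum_{x\in S(v_0)}F[x]$ attains its minimum on $\cR$ only on $\sigma_{v_0}=\{v_0\}$. By (P1) and Lemma \ref{cells}, every other vertex has a strictly lower neighbour.

The sets $\Delta(v,w)$ are finite, and can be listed by means of \eqref{dec}. Start from $(\gamma_0,u_0)=(\gamma,v_0)$. As long as $\gamma_iu_i\ne v_0$, search for $u_{i+1}\in V_T$ and $s_{i+1}\in\Delta(u_i,u_{i+1})$ with
\[
h(\gamma_is_{i+1}u_{i+1})<h(\gamma_iu_i),
\]
and put $\gamma_{i+1}=\gamma_is_{i+1}$. The search succeeds because it runs through all the neighbours of $\gamma_iu_i$. Only finitely many vertices are lower than $\gamma v_0$, so eventually $\gamma_ku_k=v_0$. Then $u_k=v_0$ and $\gamma_k\in\Gamma_{v_0}$, and $\gamma=\gamma_ks_k^{-1}\cdots s_1^{-1}$ gives the required word.
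\end{proof}

\section{An example}\label{example}

Take $\Lambda=\ZZ^{2\times2}$ and $L=\ZZ^2$. By the reduction theory of binary forms, each well-rounded form of minimum $1$ is equivalent to $x^2+\beta xy+y^2$ with $|\beta|\le1$. So there are no $2$-cells, and there is a single orbit of edges, represented by the segment $e$ from $v=x^2+xy+y^2$ to $x^2-xy+y^2$. This edge is inverted by $\operatorname{diag}(1,-1)$.

The groups $\Gamma_v$ and $\Ge$ are dihedral of orders $12$ and $8$, and $\Gamma_e\cong C_2\times C_2$. Only (R3) is present, and Theorem \ref{main} gives the well-known decomposition
\[
\GL_2(\ZZ)\cong D_{12}\ast_{C_2\times C_2}D_8 .
\]
Without (R3) one would obtain the free product $D_{12}\ast D_8$, whose centre is trivial.

\end{document}
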